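\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linktocpage=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\img}{\operatorname{img}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\dCE}{d_{\CE}}
\newcommand{\Cr}{C_{\mathrm{reg}}}
\newcommand{\Bott}{\nabla^{\mathrm{Bott}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[A weight grading for regular Courant algebroids]{A weight grading on the standard complex of regular Courant algebroids}
\author{Claude}
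\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a regular Courant algebroid over $M$, let $F$ be the image of its anchor, and let $A_E$ be its ample Lie algebroid. Cai, Chen and Xiang proved that the standard complex of $E$ contracts onto the functions on a dg manifold $\M_E=A_E[1]\oplus(TM/F)^\ast[2]$, which is unique up to isomorphism. We give a short proof. A splitting of the anchor defines a derivation $K$ of degree $-1$. Its commutator with the standard differential is diagonalizable, has non-negative integer eigenvalues, and has kernel $C^\infty(\M_E)$. The semifull algebra contraction, the uniqueness of $\M_E$ and the spectral sequence all follow from this fact. We also show that different choices give isomorphic contractions, a question which those authors left open.
\end{abstract}

\maketitle

\noindent{\it Keywords:} Courant algebroid, standard cohomology, minimal model, weight grading.

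\noindent{\it MSC(2020):} primary 58A50; secondary 53D17, 16E45, 18G40.

\tableofcontents

\section{Introduction}

This paper gives a short proof of the minimal model theorem for regular Courant algebroids.

Courant algebroids were defined by Liu, Weinstein and Xu~\cite{LWX}. Such an object is a pseudo-Euclidean vector bundle $(E,g)$ over a manifold $M$, with an anchor $\rho\colon E\to TM$ and a compatible Leibniz bracket on $\Gamma(E)$. \v{S}evera~\cite{Severa} and Roytenberg~\cite{Roy} encoded these data in a symplectic dg manifold of degree $2$. The functions on it form the \textit{standard complex} $(\A,d_E)$, whose cohomology $H^\bullet_{\mathrm{st}}(E)$ is the \textit{standard cohomology}. Sti\'enon and Xu~\cite{SX} conjectured that, when $\rho$ is onto, this cohomology is computed by the subcomplex $\Gamma(\wedge^\bullet\ker\rho)$. Ginot and Gr\"utzmann~\cite{GG} proved the conjecture with a spectral sequence, and Cai~\cite{Cai} extended it to Courant--Dorfman algebras.

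Suppose only that $F=\rho(E)$ has constant rank. Put $B=TM/F$, and let $A_E$ be the ample Lie algebroid of Chen, Sti\'enon and Xu~\cite{CSX}. The main theorem of Cai, Chen and Xiang~\cite{CCX} has three parts. First, $\M_E=A_E[1]\oplus B^\ast[2]$ carries a homological vector field $\dCE+d_T$, where $d_T$ is an explicit $B^\ast[2]$-valued $3$-cocycle of $A_E$, and there is a semifull algebra contraction of $\A$ onto $C^\infty(\M_E)$. It extends a contraction of the regular dg algebra of $E$ onto the Chevalley--Eilenberg algebra of $A_E$. Second, the class $[d_T]$ is canonical and the dg manifold $\M_E$ is unique up to isomorphism. Third, a spectral sequence leads from the cohomology of $A_E$ with values in $S(B[-2])$ to $H^\bullet_{\mathrm{st}}(E)$. These are Theorems~\ref{Thm:contraction}, \ref{Thm:unique} and~\ref{Thm:ss} below.

In~\cite{CCX}, the homotopy is a series in two auxiliary operators. Neither is a derivation, and the required identities are checked on monomials by induction. The argument also uses the components of the bracket and of the torsion in a dissection of $E$, together with a curvature identity. The invariance of $[d_T]$ occupies an appendix, where a primitive is computed separately for a change of connection, of splitting and of dissection.

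We replace these computations by a grading. Splitting the anchor gives a derivation $K$ of $\A$ of degree $-1$. The commutator $L=[d_E,K]$ is again a derivation, and $\A$ is generated by eigenvectors of $L$ with eigenvalues $0$ and $1$ (Lemma~\ref{Lem:weights}). The minimal model is the part of weight zero, and the homotopy is $-K/w$ in weight $w>0$. Since there are no negative weights, the projection onto the minimal model is multiplicative. Two models can therefore be compared by including one into $\A$ and projecting onto the other, which handles all changes of choices at once. The only Poisson bracket to be computed is the one in Lemma~\ref{Lem:dp}. No result of~\cite{CCX} is assumed.

Several ingredients come from earlier work. The adapted connections and the formula for $d_T$ are those of~\cite{CCX}. Closest to our method is Roytenberg's computation of the cohomology of $TM\oplus T^\ast M$, in which the homotopy is a vector field of degree $-1$~\cite[Section~5]{Roy}. Li-Bland and \v{S}evera~\cite{LS} showed that every exact Courant algebroid is isomorphic to that one as a dg manifold. The Koszul complex that we contract appears locally, on an associated graded algebra, in~\cite{GG}. Taking $y$ and $dy$ as generators in order to split off a contractible factor is a classical device, as is the comparison of minimal models through their linear parts; see Sullivan~\cite{Sullivan} and Kontsevich~\cite{Kontsevich}. Finally, the homotopy transfer theorem of Pym and Safronov~\cite{PS}, applied to the complex $T^\ast M\to E$, also produces a quasi-isomorphic $L_\infty$-algebroid on $A_E\oplus B^\ast[1]$. We do not use it.

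\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{Sec:prelim} recalls the background. The contraction is constructed in Section~\ref{Sec:contraction}, and Section~\ref{Sec:model} completes the proof with uniqueness and the spectral sequence. In Section~\ref{Sec:app}, we recover the explicit formulas of~\cite{CCX} and prove that the contraction itself is unique up to isomorphism.

\section{Preliminaries}\label{Sec:prelim}

\subsection{The standard complex}
Let $(E,g,\rho,\circ)$ be a Courant algebroid over $M$, and identify $E^\ast$ with $E$ by $g$. We recall the description of its standard complex from~\cite[Sections~3 and~4]{Roy}.

The pair $(E,g)$ canonically determines a graded commutative algebra $\A=\bigoplus_{n\geqslant0}\A^n$ with a Poisson bracket of degree $-2$. One has $\A^0=C^\infty(M)$, $\A^1=\Gamma(E)$, and an exact sequence
\begin{equation}\label{Eq:symbol}
0\to\Gamma(\wedge^2E)\to\A^2\xrightarrow{\ \sigma\ }\Gamma(TM)\to0,\qquad \sigma(a)f=\{a,f\}.
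\end{equation}
A metric connection $\nabla$ on $E$ gives a $C^\infty(M)$-linear splitting $X\mapsto p_X$ of $\sigma$, and hence an isomorphism of graded algebras\footnote{In~\cite{CCX}, $p_X$ is written $X[-2]$ and symmetric algebras are completed. Completion changes no homogeneous component. All our maps are homogeneous, so they extend to the completions.}
\begin{equation}\label{Eq:free}
\A\cong\Gamma\big(\wedge^\bullet E\otimes S(T[-2]M)\big).
\end{equation}
If $R^\nabla\in\Omega^2(M;\wedge^2E)$ denotes the curvature, then
\begin{equation}\label{Eq:Poisson}
\{e,e'\}=g(e,e'),\qquad \{p_X,e\}=\nabla_Xe,\qquad \{p_X,p_Y\}=p_{[X,Y]}+R^\nabla(X,Y).
\end{equation}

The Courant algebroid structure corresponds to an element $\Theta\in\A^3$ with $\{\Theta,\Theta\}=0$, through $\rho(e)f=\{\{\Theta,e\},f\}$ and $e\circ e'=\{\{\Theta,e\},e'\}$. The \textbf{standard complex}, or Rothstein dg algebra, is $\A$ with the differential $d_E=\{\Theta,-\}$. The relation for the anchor says that
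\begin{equation}\label{Eq:anchor}
\sigma(d_Ee)=\rho(e),\qquad e\in\Gamma(E).
\end{equation}
Equivalently, for a local frame $\{e_i\}$ of $E$ with $g$-dual frame $\{e^i\}$,
\begin{equation}\label{Eq:Theta}
\Theta=\sum_ie^i\,p_{\rho(e_i)}+C_\nabla
\end{equation}
for some $C_\nabla\in\Gamma(\wedge^3E)$, called the torsion of $\nabla$. We shall need no formula for $C_\nabla$.

\subsection{Regular Courant algebroids}
From now on, $F=\rho(E)$ has constant rank. It is an involutive subbundle of $TM$, and we write $\pr_B\colon TM\to B=TM/F$ for the quotient map. The image of $\rho^\ast\colon F^\ast\to E$ is $(\ker\rho)^\perp$, and it lies in $\ker\rho$. The quotient $A_E=E/(\ker\rho)^\perp$ is the \textbf{ample Lie algebroid}. Its dual is $\ker\rho$, and on the subalgebra
\[
C^\bullet(A_E)=\Gamma(\wedge^\bullet\ker\rho)\subset\A
\]
the differential $d_E$ restricts to the Chevalley--Eilenberg differential $\dCE$; see~\cite{SX,CSX}. The \textbf{regular dg algebra} $\Cr^\bullet(E)$ is the subalgebra of $\A$ generated by $\A^0$, $\A^1$ and $\sigma^{-1}(\Gamma(F))$. Its stability under $d_E$ will be seen in the proof of Theorem~\ref{Thm:contraction}.

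The flat Bott connection $\Bott_x(\pr_BX)=\pr_B[x,X]$, for $x\in\Gamma(F)$, makes $B$ an $A_E$-module through the anchor. Set $\M_E=A_E[1]\oplus B^\ast[2]$, so that
\[
C^\infty(\M_E)=C^\bullet\big(A_E;S(B[-2])\big).
\]
We regard each $b\in\Gamma(B)$ as a generator of degree $2$ of this algebra, with
\[
\dCE b=\sum_ie^i\otimes\Bott_{\rho(e_i)}b\ \in C^1(A_E;B[-2]).
\]
A cochain in $C^k(A_E;B^\ast[2])$ is a $C^\infty(M)$-linear map $\Gamma(B)\to C^k(A_E)$. We identify it with its extension to a derivation of $C^\infty(\M_E)$ vanishing on $C^\bullet(A_E)$. Its coboundary is then its graded commutator with $\dCE$.

\begin{defn}[\cite{Real,BCSX}]
A \textbf{contraction} of a commutative dg algebra $(P,d)$ onto another one, $P'$, consists of cochain maps $\phi\colon P\to P'$ and $\psi\colon P'\to P$ and a map $h\colon P\to P$ of degree $-1$, such that
\begin{equation}\label{Eq:contraction}
\phi\psi=\id,\qquad dh+hd=\psi\phi-\id,\qquad \phi h=0,\qquad h\psi=0,\qquad h^2=0.
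\end{equation}
For homogeneous $a,a'\in P$, put $m(a,a')=(-1)^{|a|+1}h(a)a'+a\,h(a')$. The contraction is a \textbf{semifull algebra contraction} if $\psi$ is multiplicative and, for all such $a,a'$ and all $u\in P'$,
\begin{align}
h\big(a\,\psi(u)\big)&=h(a)\psi(u), & \phi\big(a\,\psi(u)\big)&=\phi(a)u,\label{Eq:semi1}\\
h\big(m(a,a')\big)&=h(a)h(a'), & \phi\big(m(a,a')\big)&=0.\label{Eq:semi2}
\end{align}
\end{defn}

\section{The contraction theorem}\label{Sec:contraction}

\subsection{Adapted triples}
Given a splitting $j\colon B\to TM$ of $\pr_B$, let $\pr_F\colon TM\to F$ be the projection along $j(B)$.

\begin{defn}
An \textbf{adapted triple} $(j,s,\nabla)$ consists of a splitting $j$ of $\pr_B$, a splitting $s\colon F\to E$ of $\rho$, and a metric connection $\nabla$ on $E$ such that
\begin{equation}\label{Eq:adapted}
\rho(\nabla_{jb}\,e)=\pr_F[jb,\rho(e)],\qquad b\in\Gamma(B),\ e\in\Gamma(E).
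\end{equation}
\end{defn}

\begin{lem}\label{Lem:exist}
Adapted triples exist.
\end{lem}

\begin{proof}
Choose any $j$ and any splitting $s_0$ of $\rho$. Since $\rho\rho^\ast=0$, the map $s=s_0-\frac12\rho^\ast s_0^\ast s_0$ is an isotropic splitting. Let $\GG\subset\ker\rho$ be the orthogonal complement of the nondegenerate subbundle $\rho^\ast(F^\ast)\oplus s(F)$. Then $E\cong F^\ast\oplus\GG\oplus F$, and $\rho$ is the last projection. (This is a dissection in the sense of~\cite{CSX}, up to rescaling $F^\ast$.) For any $F$-connection $\nabla^F$ on $F$, the formula
\[
\nabla_{y+jb}\,x=\nabla^F_yx+\pr_F[jb,x],\qquad x,y\in\Gamma(F),\ b\in\Gamma(B),
\]
defines a linear connection on $F$; it is tensorial in $b$ because $\pr_Fj=0$. Its direct sum with the dual connection on $F^\ast$ and any metric connection on $\GG$ is metric and satisfies~\eqref{Eq:adapted}.
\end{proof}

The dissection-compatible connections of~\cite{CCX} are, by definition, special cases of this construction. Hence everything below applies to each choice allowed there.

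\subsection{The weight grading and the contraction}
Fix an adapted triple. Let $\psi\colon C^\infty(\M_E)\to\A$ be the algebra morphism which is the inclusion on $C^\bullet(A_E)$ and sends $b$ to $p_{jb}$. It is injective by~\eqref{Eq:free}. For $b\in\Gamma(B)$, put
\begin{equation}\label{Eq:dT}
d_T(b)=\sum_ie^i\,R^\nabla(\rho(e_i),jb)-\nabla_{jb}C_\nabla\ \in\Gamma(\wedge^3E).
\end{equation}

\begin{thm}[Cai--Chen--Xiang]\label{Thm:contraction}
For every adapted triple, the following statements hold.
\begin{enumerate}
\item The map $d_T$ takes values in $C^3(A_E)$. The derivation $Q_E=\dCE+d_T$ satisfies $d_E\psi=\psi Q_E$, and is thus a homological vector field on $\M_E$.
\item There is a semifull algebra contraction $(\phi,\psi,h)$ of $(\A,d_E)$ onto $(C^\infty(\M_E),Q_E)$. Moreover, $\phi$ is a morphism of algebras.
\item This contraction restricts to a semifull algebra contraction of $(\Cr^\bullet(E),d_E)$ onto $(C^\bullet(A_E),\dCE)$. Under the identification
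\[
\Cr^\bullet(E)\otimes_{C^\infty(M)}\Gamma(S(B[-2]))\cong\A,\qquad a\otimes u\mapsto a\,\psi(u),
\]
each of $\phi$, $\psi$, $h$ is the tensor product of its restriction with the identity.
\end{enumerate}
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{Lem:dp}
For all $b\in\Gamma(B)$, we have $d_E\,p_{jb}=\psi(\dCE b)+d_T(b)$.
\end{lem}

\begin{proof}
Let $X\in\Gamma(TM)$. As $\nabla$ is metric, $\sum_i\nabla_Xe^i\otimes e_i=-\sum_ie^i\otimes\nabla_Xe_i$. Expanding $d_Ep_X=-\{p_X,\Theta\}$ by~\eqref{Eq:Poisson} and~\eqref{Eq:Theta} therefore gives
\begin{equation}\label{Eq:dp}
d_E\,p_X=\sum_ie^i\,p_{\rho(\nabla_Xe_i)+[\rho(e_i),X]}+\sum_ie^i\,R^\nabla(\rho(e_i),X)-\nabla_XC_\nabla .
\end{equation}
For $X=jb$, condition~\eqref{Eq:adapted} turns the subscript of $p$ in the first sum into
\[
(\id-\pr_F)[\rho(e_i),jb]=j\big(\Bott_{\rho(e_i)}b\big).\qedhere
\]
\end{proof}

Using~\eqref{Eq:free}, define a $C^\infty(M)$-linear derivation $K$ of $\A$ of degree $-1$ by
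\[
K(e)=0,\qquad K(p_X)=s(\pr_FX),\qquad e\in\Gamma(E),\ X\in\Gamma(TM),
\]
and put
\[
L=d_EK+Kd_E .
\]
The derivation $K^2=\frac12[K,K]$ kills the generators, so $K^2=0$. Since also $d_E^2=0$, the degree $0$ derivation $L$ commutes with $K$ and with $d_E$. We say that the elements of $\A_{(w)}=\ker(L-w)$ have \textbf{weight} $w$. Weights add under multiplication and are preserved by $K$ and $d_E$.

\begin{lem}\label{Lem:weights}
We have $\A=\bigoplus_{w=0}^\infty\A_{(w)}$ and $\A_{(0)}=\img\psi$. Moreover, $K$ vanishes on $\A_{(0)}$.
\end{lem}

\begin{proof}
The derivation $K$ kills $\Gamma(\wedge^\bullet E)$ and every $p_{jb}$. Hence $K\psi=0$, and $K=s\circ\pr_F\circ\,\sigma$ on $\A^2$. By~\eqref{Eq:anchor} and Lemma~\ref{Lem:dp},
\[
Lf=Kd_Ef=0,\qquad Le=Kd_Ee=s\rho(e),\qquad Lp_{jb}=K\big(\psi(\dCE b)+d_T(b)\big)=0
\]
for $f\in C^\infty(M)$, $e\in\Gamma(E)$ and $b\in\Gamma(B)$. So $\img\psi$ has weight $0$. For $x\in\Gamma(F)$, the element $sx$ has weight $1$, and therefore so does $d_E(sx)$.

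These elements generate $\A$. Indeed, $E=\ker\rho\oplus s(F)$ and $TM=j(B)\oplus F$, while~\eqref{Eq:symbol} and~\eqref{Eq:anchor} give
\begin{equation}\label{Eq:change}
p_x-d_E(sx)\in\Gamma(\wedge^2E).
\end{equation}
Thus $\A$ is spanned by the products
\begin{equation}\label{Eq:products}
\psi(u)\,y_1\cdots y_w,\qquad u\in C^\infty(\M_E),\quad y_k\in\{sx,\ d_E(sx)\mid x\in\Gamma(F)\},\quad w\geqslant0.
\end{equation}
Such a product has weight $w$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:contraction}]
(1) The subalgebra $\img\psi=\A_{(0)}$ is stable under $d_E$. By Lemma~\ref{Lem:dp}, the element $d_T(b)$ therefore lies in $\img\psi\cap\Gamma(\wedge^3E)=C^3(A_E)$. The identity $d_E\psi=\psi Q_E$ holds on $C^\bullet(A_E)$ and, by the same lemma, on $\Gamma(B)$. Hence it holds everywhere. As $\psi$ is injective, $Q_E^2=0$.

(2) Define $\phi$ by requiring that $\psi\phi$ be the projection of $\A$ onto $\A_{(0)}$. It is a cochain map, and it is multiplicative because the positive weights span an ideal. Set
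\[
h=0\ \text{ on }\A_{(0)},\qquad\qquad h=-\frac1wK\ \text{ on }\A_{(w)}\quad(w>0).
\]
In weight $w>0$ we get $d_Eh+hd_E=-L/w=-\id$. Since $h$ preserves weights and $K^2=0$, all the relations~\eqref{Eq:contraction} hold.

The identities for $\phi$ in~\eqref{Eq:semi1} and~\eqref{Eq:semi2} hold because $\phi$ is multiplicative, $\phi\psi=\id$ and $\phi h=0$. The identity for $h$ in~\eqref{Eq:semi1} holds because $\psi(u)$ has weight $0$ and is killed by $K$. For the last one, let $a$ and $a'$ have weights $w$ and $w'$. We have $Kh=0$, and $K=-wh$ on $\A_{(w)}$, even for $w=0$. The Leibniz rule gives
\[
K\big(m(a,a')\big)=h(a)K(a')+K(a)h(a')=-(w+w')\,h(a)h(a').
\]
As $m(a,a')$ has weight $w+w'$, this is the required identity when $w+w'>0$. When $w=w'=0$, both sides of that identity vanish.

(3) By~\eqref{Eq:change}, the algebra $\Cr^\bullet(E)$ is spanned by the products~\eqref{Eq:products} with $u\in C^\bullet(A_E)$. So it is stable under $d_E$ and $K$, it is graded by weight, and its part of weight $0$ is $C^\bullet(A_E)$. The contraction therefore restricts as claimed. The final assertion follows from~\eqref{Eq:semi1} and the multiplicativity of $\psi$.
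\end{proof}

\section{The minimal model and its cohomology}\label{Sec:model}

\subsection{Uniqueness of the minimal model}
The vector field $Q_E$ sends generators of positive degree to decomposable elements. In other words, the associated $L_\infty$-algebroid has no unary bracket, and $(\M_E,Q_E)$ is called the \textbf{minimal model} of $E$. Consider now a second adapted triple $(j',s',\nabla')$, and mark the objects attached to it by a prime. Note that $\A$, $\Cr^\bullet(E)$ and $(C^\infty(\M_E),\dCE)$ involve no choices.

\begin{thm}[Cai--Chen--Xiang]\label{Thm:unique}
The cochain $d_T$ is a cocycle, and its class $[d_T]\in H^3_{\CE}(A_E;B^\ast[2])$ is the same for all adapted triples. The map
\[
\Delta=\phi'\psi\colon\big(C^\infty(\M_E),Q_E\big)\to\big(C^\infty(\M_E),Q_E'\big)
\]
is an isomorphism of dg algebras which is the identity on $C^\bullet(A_E)$. In particular, the dg manifold $\M_E$ is unique up to isomorphism.
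\end{thm}

\begin{proof}
The component of $Q_E^2=0$ which lowers the polynomial degree in $B$ by one is the cocycle condition $[\dCE,d_T]=0$.

By Theorem~\ref{Thm:contraction}, $\Delta$ is a morphism of dg algebras. It fixes $C^\bullet(A_E)$, since $\psi=\psi'$ there. For $b\in\Gamma(B)$, we have $\sigma(\psi b-\psi'b)=jb-j'b\in\Gamma(F)$, so $\psi b-\psi'b$ lies in $\Cr^2(E)$. By Theorem~\ref{Thm:contraction}(3),
\[
\Delta b=b+\gamma(b),\qquad\text{where }\gamma(b)=\phi'(\psi b-\psi'b)\in C^2(A_E).
\]
The map $\gamma$ is $C^\infty(M)$-linear, and $b\mapsto b-\gamma(b)$ defines an inverse of $\Delta$. Finally, the equation $\Delta Q_Eb=Q_E'\Delta b$ reads
\[
\dCE b+\gamma(\dCE b)+d_T(b)=\dCE b+d_T'(b)+\dCE\big(\gamma(b)\big).
\]
Thus $d_T-d_T'=[\dCE,\gamma]$ is a coboundary.
\end{proof}

\subsection{The standard cohomology}

\begin{thm}[Cai--Chen--Xiang]\label{Thm:ss}
The map $\psi$ induces an isomorphism of graded algebras $H^\bullet(C^\infty(\M_E),Q_E)\cong H^\bullet_{\mathrm{st}}(E)$. There is a convergent spectral sequence
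\[
E_0^{p,q}=C^{q+3p}\big(A_E;S^{-p}(B[-2])\big)\ \Longrightarrow\ H^{p+q}_{\mathrm{st}}(E),\qquad p\leqslant0,
\]
with $d_0=\dCE$, $E_1^{p,q}=H^{q+3p}_{\CE}\big(A_E;S^{-p}(B[-2])\big)$ and $d_1=[d_T]$.
\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{Thm:contraction}(2). Filter $C^\infty(\M_E)$ by the subcomplexes
\[
\mathcal F^p=\bigoplus_{0\leqslant l\leqslant-p}C^\bullet\big(A_E;S^l(B[-2])\big).
\]
In total degree $n$ only $l\leqslant n/2$ occurs, so the filtration is bounded and its spectral sequence converges. The operator $\dCE$ preserves $l$, and $d_T$ lowers $l$ by one. This gives the stated sheets and differentials.
\end{proof}

When $E$ is transitive, $B=0$ and we recover the isomorphism $H^\bullet_{\mathrm{st}}(E)\cong H^\bullet_{\CE}(A_E)$ of~\cite{GG}.

\section{Applications}\label{Sec:app}

\subsection{The formulas in a dissection}
We check that $d_T$ and $h$ are exactly the maps written down in~\cite{CCX}. The triples used there come from the proof of Lemma~\ref{Lem:exist}, with $\nabla^F$ torsion-free. Fix such a triple. Let $\{x_k\}$ be a local frame of $F$, and let $\{\xi^k\}$ be the dual frame of $F^\ast\subset E$. Then $\Theta=\sum_k\xi^kp_{x_k}+C_\nabla$, and~\eqref{Eq:Poisson} gives
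\begin{equation}\label{Eq:de}
d_Ee=p_{\rho(e)}+\sum_k\xi^k\,\nabla_{x_k}e+\{e,C_\nabla\},\qquad e\in\Gamma(E).
\end{equation}

Take $e=d_Ef\in\Gamma(F^\ast)$ with $f\in C^\infty(M)$. The left side vanishes. So do the first two terms on the right, since $\rho(e)=0$ and $\nabla^F$ is torsion-free. Such sections $e$ span $(\ker\rho)^\perp$, so $C_\nabla\in C^3(A_E)$. As $\nabla$ preserves $\ker\rho=F^\ast\oplus\GG$, Theorem~\ref{Thm:contraction}(1) now shows that the curvature term in~\eqref{Eq:dT} is a section of $\wedge^3(F^\ast\oplus\GG)$. The curvature of $\GG$ contributes a section of $F^\ast\otimes\wedge^2\GG$ to this term. The curvature of $F^\ast\oplus F$ contributes a section of $\wedge^2F^\ast\otimes F$, which must therefore vanish. So only the curvature of $\GG$ enters~\eqref{Eq:dT}, which is how $d_T$ is defined in~\cite{CCX}.

Next, let $N$ be the derivation of $\Cr^\bullet(E)$ which vanishes on $C^\bullet(A_E)$ and fixes every $sx$ and $p_x$. Since $\nabla^F$ is torsion-free, \eqref{Eq:dp} gives $Kd_Ep_x=-\sum_k\xi^ks(\nabla^F_{x_k}x)$. Adding~\eqref{Eq:de} for $e=sx=Kp_x$, we find
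\[
Lp_x=p_x+\{sx,C_\nabla\}.
\]
Thus $L=N+c$ on $\Cr^\bullet(E)$, where the derivation $c$ kills $\Gamma(\wedge^\bullet E)$ and sends $p_x$ to $\{sx,C_\nabla\}$. The ideal generated by $s(\Gamma(F))$ contains the image of $K$ and is stable under $N$ and $c$. On this ideal, $N$ is invertible and $N^{-1}c$ is nilpotent in each degree. Hence
\[
h=-(N+c)^{-1}K=\sum_{k\geqslant0}(-1)^k(N^{-1}c)^k\,(-N^{-1}K).
\]
This is the series defining the homotopy in~\cite[Section~3.2]{CCX}, where $N^{-1}c$ and $-N^{-1}K$ are denoted by $C_\nabla$ and $\rho^{-1}$.

\subsection{Uniqueness of the contraction}
The remark after the proof of the Contraction Theorem in~\cite[Section~3.2]{CCX} asks whether different choices lead to isomorphic contractions. They do, as contractions of dg algebras.

\begin{prop}
For any two adapted triples, there is an automorphism $U$ of the dg algebra $(\A,d_E)$ which is the identity on $C^\bullet(A_E)$, maps $\Cr^\bullet(E)$ onto itself, and satisfies
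\[
U\psi=\psi'\Delta,\qquad \phi'U=\Delta\phi,\qquad Uh=h'U.
\]
\end{prop}

\begin{proof}
Work first over an open set where $F$ has a frame $\{x_k\}$. By~\eqref{Eq:free} and~\eqref{Eq:change}, $\A$ is there the free graded commutative algebra over $\img\psi$ on the elements $sx_k$ and $d_E(sx_k)$. The same holds for the second triple. So there is an algebra automorphism $U$ with
\[
U\psi=\psi'\Delta,\qquad U(sx_k)=s'x_k,\qquad U\big(d_E(sx_k)\big)=d_E(s'x_k).
\]
It fixes $C^\bullet(A_E)$, and it commutes with $d_E$ because it does so on generators. Hence $U(sx)=s'x$ and $U(d_E(sx))=d_E(s'x)$ for every $x\in\Gamma(F)$. It follows that $U$ does not depend on the frame, is globally defined, and maps $\Cr^\bullet(E)$ onto itself.

Both $UK$ and $K'U$ kill $\img\psi$ and $sx$, and both send $d_E(sx)$ to $s'x$. By the Leibniz rule, $UK=K'U$, and so $UL=L'U$. Thus $U$ carries one weight grading to the other, and the two remaining identities follow from the definitions of $\phi$ and $h$.
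\end{proof}

We do not claim that $U$ preserves the Poisson bracket.

\end{document}
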